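\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ques}[Th]{Question}
\newtheorem{Ex}[Th]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Hab}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Habiro Rings and Torsion Cosets}
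\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
For any non-zero power series $F\in\Z[[x_1,\ldots,x_n]]$, we show that the points $\eta$ of $p$-power order with $F(\eta-1)=0$ lie on finitely many proper subtori, the same ones for all large primes~$p$. We then prove a Manin--Mumford theorem and its converse for the Habiro ring in $n$ variables: the zero sets of its elements are exactly the Galois-stable, locally finite unions of torsion cosets. As a consequence, we determine all sets of uniqueness for this ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Habiro ring in several variables,
\[
\Hab_n=\varprojlim_k\ \Z[q_1,\ldots,q_n]/\big((q_1)_k,\ldots,(q_n)_k\big),\qquad (q)_k=(1-q)\cdots(1-q^k).
\]
The ring $\Hab_1$ was studied by K.~Habiro in \cite{Hab1} and \cite{Hab2}, where it receives the unified quantum invariant of integral homology spheres. The general definition is due to Yu.~Manin \cite{Man}. Let $\mu$ be the group of all roots of unity. An element $f\in\Hab_n$ has a value at every point of $\mu^n$, and we write $Z(f)\subset\mu^n$ for its set of zeros. A set $S\subset\mu^n$ is a \emph{set of uniqueness} if $S\subset Z(f)$ implies $f=0$.

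Two points of $\mu^n$ are \emph{adjacent} if their ratio has prime power order, the order $1$ being allowed. We call the set $\St(\xi)$ of points adjacent to $\xi$ the \emph{star} of $\xi$. Habiro proved that $S\subset\mu$ is a set of uniqueness if and only if it meets some star in an infinite set \cite[Propositions~1.1 and~12.2]{Hab2}. Manin proved that a product of $n$ such sets is a set of uniqueness for $\Hab_n$ \cite[Theorem~2.4.4]{Man}. To our knowledge, this sufficient condition is the best result available for $n\geq2$. It leaves the following question open, and we know of no conjectural answer in the literature.

\begin{Ques}\label{question}
Let $n\geq 2$. Which subsets of $\mu^n$ are zero sets of elements of $\Hab_n$, and which are sets of uniqueness?
\end{Ques}

For a Laurent polynomial, the zeros in $\mu^n$ form a finite union of torsion cosets, by a theorem of M.~Laurent \cite{Lau}. An element of $\Hab_n$, however, is given on a star only by a formal power series, which is summed $p$-adically for varying primes $p$. For one fixed $p$, the torsion zeros of a $p$-adic power series were described by P.~Monsky \cite{Mon} and V.~Serban \cite{Ser}. They lie on translates of formal subtori. These subtori need not be algebraic, so the zeros can be Zariski dense. Moreover, that description gives no bound on the number of subtori as $p$ varies.

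Our first result treats all large primes at once. We normalize the valuation of $\CC_p$ by $v_p(p)=1$.

\begin{Th}\label{horizontal}
Let $K$ be a number field, let $N\geq1$, and let $F\in\OO_K[1/N][[x_1,\ldots,x_n]]$ be non-zero. There are an integer $B\geq N$ and a finite set of proper subtori of $\Gm^n$, along each of which $F$ vanishes identically, with the following property. For every prime $p>B$, every embedding $K\to\CC_p$, and every $\eta\in\mu_{p^\infty}^n$ outside these subtori,
\[
v_p\big(F(\eta_1-1,\ldots,\eta_n-1)\big)\leq\frac{B}{p-1}.
\]
In particular, this value is not zero.
\end{Th}

No condition is imposed on the growth of the coefficients of $F$. The conclusion can fail at small primes (see Remark~\ref{small}). For elements of $\Hab_n$, we handle the small primes by using the expansions at other roots of unity. Call a family of subsets of $\mu^n$ \emph{locally finite} if each star meets only finitely many of its members. The second result answers the first half of Question~\ref{question}.

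\begin{Th}\label{main}
A subset of $\mu^n$ has the form $Z(f)$ with $f\in\Hab_n$ if and only if it is stable under $\Gal(\Qbar/\Q)$ and is the union of a locally finite family of torsion cosets.
\end{Th}

The main step in both theorems is to show that certain formal subtori are algebraic. We view a power series with integer coefficients as a measure on $\Z_p^n$ for every $p$. This forces the slopes of the subtori to lie in every $\Q_p$, and hence in $\Q$. An ultraproduct argument turns this statement into a multiplicity estimate in large characteristic. The ``if'' part of Theorem~\ref{main} extends \cite[Proposition~12.2]{Hab2} and is proved with an infinite product.

Finally, for $S\subset\mu^n$ put
\[
S'=\bigcup_{\xi\in\mu^n}\overline{S\cap\St(\xi)},\qquad S^{(0)}=S,\qquad S^{(k+1)}=(S^{(k)})',
\]
where the bar denotes the Zariski closure in $\mu^n$. The third result answers the second half of the question.

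\begin{Th}\label{uniqueness}
A set $S\subset\mu^n$ is a set of uniqueness for $\Hab_n$ if and only if $S^{(n)}=\mu^n$. In particular, a set of points of prime power order is a set of uniqueness if and only if it is Zariski dense.
\end{Th}

For $n=1$ this is Habiro's criterion. For $n=2$ there are sets of uniqueness whose intersection with every star fails to be Zariski dense (see Example~\ref{twosteps}), so the iteration is needed.

\section{Torsion cosets and Habiro rings}

This section fixes notation and collects the elementary facts that we need. We regard $\Qbar$ as a subfield of $\CC$ and fix an embedding $\Qbar\to\CC_p$ for each prime $p$. Operations on tuples are coordinatewise. For a tuple $\eta$ and a vector $\ell$, we write $\eta^\ell=\prod_s\eta_s^{\ell_s}$. For a scalar $\omega$ and a vector $a$, we write $\omega^a=(\omega^{a_1},\ldots,\omega^{a_n})$. We also put $\langle\ell,a\rangle=\sum_s\ell_sa_s$ and $\|\ell\|=\max_s|\ell_s|$.

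\subsection{Torsion cosets and stars}

\begin{Def}
A \emph{torsion coset} is a subvariety $\zeta H\subset\Gm^n$, where $\zeta\in\mu^n$ and $H$ is a subtorus, that is, a connected algebraic subgroup. We identify it with its dense set of torsion points. It is \emph{proper} if $H\neq\Gm^n$. A subset of $\mu^n$ is \emph{special} if it is the union of a locally finite family of torsion cosets.
\end{Def}

\begin{Ex}
For $n=1$, the special sets are $\mu$ and the sets that meet every star in a finite set. The set of roots of unity whose order is a power of $6$ is special and infinite.
\end{Ex}

\begin{Lemma}\label{star}
Let $C$ be a torsion coset that meets $\St(\xi)$.
\begin{enumerate}[(i)]
\item The set $C\cap\St(\xi)$ is Zariski dense in $C$.
\item There is $\zeta\in C$ such that $C\cap\St(\xi)\subset\St(\zeta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $C=\xi\eta H$ with $\eta$ of $p$-power order. Then $\St(\xi)$ contains $\xi\eta H[p^\infty]$, which is dense in $C$. This proves (i). If $\xi\in C$, then (ii) holds with $\zeta=\xi$. Otherwise $\xi^{-1}C$ is a non-trivial element of $p$-power order in $\Gm^n/H$. It then contains no point whose order is a power of another prime. Hence $C\cap\St(\xi)\subset\xi\mu_{p^\infty}^n$, and we can take $\zeta=\xi\eta$.
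\end{proof}

\begin{Rem}\label{galois}
A point of $\mu^n$ or a torsion coset has finitely many Galois conjugates, and $\sigma\St(\xi)=\St(\sigma\xi)$. So a locally finite family of torsion cosets remains locally finite when all Galois conjugates of its members are added.
\end{Rem}

\begin{Th}[Laurent]\label{laurent}
The Zariski closure of any subset of $\mu^n$ is a finite union of torsion cosets.
\end{Th}

\begin{proof}
See \cite{Lau}.
\end{proof}

\subsection{Habiro rings}
We will have to enlarge the coefficients. Let $R$ be the ring of integers of a number field in $\Qbar$. In $R[q_1^{\pm1},\ldots,q_n^{\pm1}]$, consider the ideals
\[
J_m=(q_1^m-1,\ldots,q_n^m-1),\qquad \mathfrak a_k=(J_{k!})^k\quad(k\geq0).
\]

\begin{Def}
We put $\Hab_n(R)=\varprojlim_k R[q_1^{\pm1},\ldots,q_n^{\pm1}]/\mathfrak a_k$.
\end{Def}

The polynomial $(q)_{mk}$ is divisible by $(q^m-1)^k$, and $(q)_k$ divides $(q^{k!}-1)^k$. Also, $q$ is a unit modulo $(q)_k$. Hence $\Hab_n(\Z)=\Hab_n$.

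Let $\xi\in\mu^n$. The substitution $q=\xi(1+x)$ sends $J_m$ into $(x_1,\ldots,x_n)$ whenever $\xi^m=1$. It therefore attaches to $f\in\Hab_n(R)$ a \emph{Taylor series}
\[
f_\xi\in R[\xi][[x_1,\ldots,x_n]].
\]
The value $f(\xi)$ is its constant term.

\begin{Rem}\label{restrict}
Let $C=\zeta H$ be a torsion coset of dimension $d$, and assume that the coordinates of $\zeta$ lie in $R$. Compose an isomorphism $\Gm^d\to H$ with translation by $\zeta$ to get $\psi\colon\Gm^d\to C$. If $\zeta^m=1$, then $\psi^*J_m\subset J_m$. So $\psi$ induces a map $\psi^*\colon\Hab_n(R)\to\Hab_d(R)$ with $(\psi^*f)(u)=f(\psi(u))$. Note that $\psi^{-1}(\St(\zeta))=\St(1)$.
\end{Rem}

The next lemma goes back to Habiro \cite{Hab1} for $n=1$ and to Manin \cite{Man} in general. We include its short proof.

\begin{Lemma}\label{taylor}
Let $f\in\Hab_n(R)$ and $\xi\in\mu^n$.
\begin{enumerate}[(i)]
\item If $\eta\in\mu_{p^\infty}^n$, then $f_{\xi\eta}(x)=f_\xi(\eta(1+x)-1)$ in $\CC_p[[x]]$. In particular, $f(\xi\eta)=f_\xi(\eta-1)$.
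\item If $f_\xi=0$, then $f=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $E\subset\CC_p$ be a finite extension of $\Q_p$ containing $R$ and the coordinates of $\xi$ and $\eta$. Give $\OO_E[[x]]$ the topology defined by its maximal ideal. As functions of $f$, the two sides of (i) are continuous maps $\Hab_n(R)\to\OO_E[[x]]$. They agree on the dense subring of Laurent polynomials, so they are equal.

Every point of $\mu^n$ is a product of points of prime power order. So if $f_\xi=0$, then all Taylor series of $f$ vanish, by (i). The ring $R[q]/((q_1)_k,\ldots,(q_n)_k)$ is free over $R$. Its base change to $\Qbar$ is a product of local Artin rings supported at points of $\mu^n$, and the image of $f$ in each factor is determined by a Taylor series. Hence the image of $f$ in this ring is zero for all $k$.
\end{proof}

\subsection{Zeros at a single prime}

\begin{Def}
A \emph{$p$-adic flat} is a subset of $\mu_{p^\infty}^n=\Z_p^n\otimes_{\Z_p}\mu_{p^\infty}$ of the form $\eta\cdot(D\otimes_{\Z_p}\mu_{p^\infty})$, where $\eta\in\mu_{p^\infty}^n$ and $D$ is a direct summand of $\Z_p^n$.
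\end{Def}

\begin{Th}[Monsky]\label{monsky}
Let $E$ be a finite extension of $\Q_p$, and let $F\in\OO_E[[x_1,\ldots,x_n]]$. The set of $\eta\in\mu_{p^\infty}^n$ with $F(\eta-1)=0$ is a finite union of $p$-adic flats.
\end{Th}

\begin{proof}
See \cite{Mon} and \cite{Ser}. A proof of the statement in this form is given in Appendix~\ref{appendix}.
\end{proof}

\begin{Ex}\label{irrational}
Let $c\in\Z_p\setminus\Q$. The zeros of $(1+x_1)^c(1+x_2)-1$ form the flat $\{(\omega,\omega^{-c})\}$. It meets every proper torsion coset in a finite set, so it is Zariski dense by Theorem~\ref{laurent}.
\end{Ex}

\section{Integral power series}

In this section we prove Theorem~\ref{horizontal}. Fix $N\geq1$, and put $\Lambda=\Z[1/N]$ and $x=(x_1,\ldots,x_n)$. For a power series $F$ and a vector $a$, write
\[
F^{[a]}(y)=F\big((1+y)^{a_1}-1,\ldots,(1+y)^{a_n}-1\big).
\]
This makes sense over any ring if $a\in\Z^n$. Over a field $L$ of characteristic $0$, the binomial series defines it for all $a\in L^n$.

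\subsection{Restriction to an irrational line}
We begin by showing that Example~\ref{irrational} has no analogue with integer coefficients. The last step of the proof is Kronecker's rationality criterion, whose use for proving that formal subgroups are algebraic is well known (see \cite{Bost}).

\begin{Prop}\label{line}
Let $L$ be a field of characteristic $0$, and let $F\in L[[x]]$ be a finite $L$-linear combination of elements of $\Lambda[[x]]$. Let $v\in L^n$ have coordinates that are linearly independent over $\Q$. If $F^{[v]}=0$, then $F=0$.
\end{Prop}

\begin{proof}
Only finitely many elements of $L$ are involved in the data. So we may assume that $L$ is algebraically closed and of finite transcendence degree over $\Q$. Write
\[
F(e^{z_1}-1,\ldots,e^{z_n}-1)=\sum_{k\geq0}G_k(z),
\]
with $G_k$ homogeneous of degree $k$. Let $V\subset\mathbb A^n_L$ be the common zero locus of the $G_k$. The substitution $y=e^t-1$ shows that $V$ contains the line $Lv$. Choose a linear subspace $W$ of largest dimension with $v\in W\subset V$. We will show that $W$ is defined over $\Q$. The assumption on $v$ then gives $W=L^n$, so all $G_k$ vanish and $F=0$.

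Let $p\nmid N$ be a prime, and let $\iota\colon L\to\CC_p$ be any embedding. Put $W_\iota=W\otimes_{L,\iota}\CC_p$. The subspaces of a given dimension that contain $v$ and lie in $V$ form a closed subvariety of a Grassmannian over $L$. If this subvariety has no $L$-point, it has no $\CC_p$-point. So $W_\iota$ is still maximal among the linear subspaces of $V(\CC_p)$.

The coefficients $c_\alpha$ of $\iota(F)$ are bounded. By Mahler's theorem, the functions $a\mapsto\binom a\alpha=\prod_s\binom{a_s}{\alpha_s}$ form an orthonormal basis of the space of continuous functions $\Z_p^n\to\CC_p$. So there is a continuous linear form $\lambda$ on this space with $\lambda\big(\binom a\alpha\big)=c_\alpha$. Apply $\lambda$ to the coefficient of $t^k$ in the identity $\sum_\alpha\binom a\alpha(e^{tw}-1)^\alpha=e^{t\langle w,a\rangle}$. We get
\begin{equation}\label{moments}
\iota(G_k)(w)=\frac1{k!}\,\lambda\big(\langle w,a\rangle^k\big)\qquad(w\in\CC_p^n,\ k\geq0).
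\end{equation}
Thus $\lambda$ kills all powers of the linear functions $\langle w,a\rangle$ with $w\in W_\iota$. By polarization, it kills the unital $\CC_p$-algebra $\mathcal A$ that these functions generate.

Let $A\subset\Z_p^n$ be the closed subgroup of vectors orthogonal to $W_\iota$. Then $\mathcal A$ consists of continuous functions on the compact space $\Z_p^n/A$, and it separates the points of this space. By Kaplansky's non-archimedean Stone--Weierstrass theorem \cite{Kap}, a unital algebra of continuous $\CC_p$-valued functions that separates the points of a compact space is uniformly dense. Hence $\lambda$ kills every continuous $A$-invariant function.

Now let $W'\subset\CC_p^n$ be the space of vectors orthogonal to $A$. It is defined over $\Q_p$ and contains $W_\iota$. For $w\in W'$, the function $\langle w,a\rangle^k$ is $A$-invariant. So $W'\subset V(\CC_p)$ by \eqref{moments}, and maximality gives $W_\iota=W'$.

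Let $c\in L$ be an entry of the reduced row echelon basis of $W$. We have shown that $\iota(c)\in\Q_p$ for all $p\nmid N$ and all $\iota$. Every embedding $\Q(c)\to\CC_p$ extends to $L$. Since $\CC_p\setminus\Q_p$ contains elements transcendental over $\Q$, the number $c$ is algebraic. Moreover, its minimal polynomial splits over $\Q_p$ for every $p\nmid N$. By Chebotarev's theorem, $c\in\Q$. So $W$ is defined over $\Q$.
\end{proof}

\subsection{A multiplicity estimate in large characteristic}
Let $M\subset\Lambda[[x]]$ be a finitely generated $\Lambda$-submodule. For $p\nmid N$, denote by $M_p\subset\Fbar_p[[x]]$ the $\Fbar_p$-span of the reductions of the elements of $M$.

\begin{Prop}\label{multiplicity}
There is an integer $B\geq N$, depending only on $M$, with the following property. Let $p>B$ be a prime, let $a\in\Z^n$, and let $e\geq0$ be an integer such that
\[
v_p(\langle\ell,a\rangle)\leq e\qquad\text{for all }\ell\in\Z^n\text{ with }0<\|\ell\|\leq B.
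\]
Then $\ord_yF^{[a]}<Bp^e$ for every non-zero $F\in M_p$.
\end{Prop}

\begin{proof}
We use induction on $n$, for all $M$ at once. The case $n=0$ is trivial. Suppose that the statement fails for $M$. For each $i\geq N$, choose a counterexample $(p_i,a_i,e_i,F_i)$ for $B=i$. Thus $p_i>i$ and
\begin{equation}\label{bad}
\ord_yF_i^{[a_i]}\geq i\,p_i^{e_i}.
\end{equation}
Fix a non-principal ultrafilter $\mathcal U$ on the set of indices. The words ``for almost all $i$'' will refer to $\mathcal U$. The ultraproduct $L=\prod_i\Fbar_{p_i}/\mathcal U$ is a field of characteristic $0$.

\emph{Step 1: choice of coordinates.} For $0\neq\ell\in\Z^n$, we have $v_{p_i}(\langle\ell,a_i\rangle)\leq e_i$ as soon as $i\geq\|\ell\|$. Let $\nu(\ell)$ be the class of the sequence $v_{p_i}(\langle\ell,a_i\rangle)$ in the ultrapower of $\Z_{\geq0}$, which is totally ordered. Put $\nu(0)=\infty$. Then
\[
\nu(\ell+\ell')\geq\min(\nu(\ell),\nu(\ell')),\qquad\nu(k\ell)=\nu(\ell)\quad(0\neq k\in\Z).
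\]
So the sets $\{\ell:\nu(\ell)\geq\gamma\}$ form a chain of direct summands of $\Z^n$, and $\nu$ takes finitely many values. Let $\gamma$ be its largest value on non-zero vectors, and represent $\gamma$ by a sequence $(g_i)$. Then $g_i\leq e_i$ for almost all $i$.

Choose a basis $\ell_1,\ldots,\ell_n$ of $\Z^n$ whose last $d\geq1$ vectors span $\{\ell:\nu(\ell)\geq\gamma\}$. Take $(1+x)^{\ell_s}-1$ as new variables, and $\langle\ell_s,a_i\rangle$ as the new coordinates of $a_i$. This is an automorphism of $\Lambda[[x]]$ independent of $i$, and it does not change $F_i^{[a_i]}$. Write $x=(x',x'')$, where $x''$ consists of the last $d$ variables. For almost all $i$ we now have
\[
a_i=(a_i',\,p_i^{g_i}b_i),\qquad a_i'\in\Z^{n-d},\quad b_i\in\Z^d.
\]
The choice of $\gamma$ gives two properties.
\begin{enumerate}[(a)]
\item The class $b\in L^d$ of the sequence $(b_i\bmod p_i)$ has coordinates that are linearly independent over $\Q$.
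\item If $0\neq\ell\in\Z^{n-d}$, then $v_{p_i}(\langle\ell,a_i'\rangle)\leq g_i-1$ for almost all $i$.
\end{enumerate}

\emph{Step 2: the last $d$ variables.} Write
\[
F_i\big(x',(1+Y)^{b_i}-1\big)=\sum_{j\geq0}G_{i,j}(x')\,Y^j.
\]
We claim that there is $j$ such that $G_{i,j}\neq0$ for almost all $i$.

The module $M$ is free over $\Lambda$. Choose a basis $m_1,\ldots,m_t$ and write $F_i=\sum_sc_{i,s}\bar m_s$ with $c_{i,s}\in\Fbar_{p_i}$. The classes $c_s\in L$ are not all zero, since $F_i\neq0$. The $m_s$ have rational coefficients and are linearly independent over $\Q$, so they are linearly independent over $L$. Hence $F=\sum_sc_sm_s\in L[[x]]$ is not zero. Each coefficient of $F$ is the class of the corresponding coefficients of the $F_i$.

Choose a monomial $(x')^\beta$ whose coefficient $F_\beta(x'')$ in $F$ is not zero. The series $F_\beta$ is a finite $L$-linear combination of elements of $\Lambda[[x'']]$. By (a) and Proposition~\ref{line}, the coefficient of some $Y^j$ in $F_\beta((1+Y)^b-1)$ is not zero. This coefficient is a polynomial over $\Z[1/j!]$ in $b$ and in finitely many coefficients of $F$. For $p_i>j$, the same polynomial in $b_i$ and in the coefficients of $F_i$ gives the coefficient of $(x')^\beta$ in $G_{i,j}$. This proves the claim.

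From now on, let $j$ be the least index with the claimed property. Then, for almost all $i$,
\[
G_{i,0}=\cdots=G_{i,j-1}=0,\qquad G_{i,j}\neq0.
\]

\emph{Step 3: the remaining variables.} We show that, for almost all $i$,
\begin{equation}\label{inner}
\ord_yG_{i,j}^{[a_i']}<p_i^{g_i}.
\end{equation}
If $d=n$, then $G_{i,j}$ is a non-zero constant and this is clear. Let $d<n$. Then $g_i\geq1$ for almost all $i$, by (b). Expand $m_1,\ldots,m_t$ in the variables $x''$, and let $M'\subset\Lambda[[x']]$ be generated by the coefficients of the monomials of degree at most $j$. This module is finitely generated and independent of $i$, and $G_{i,j}\in M'_{p_i}$. Let $B'$ be the constant given by the induction hypothesis for $M'$. By (b), that hypothesis applies to $a'_i$ with $e=g_i-1$ for almost all $i$. It bounds the left side of \eqref{inner} by $B'p_i^{g_i-1}<p_i^{g_i}$.

Finally, in characteristic $p_i$ we have $(1+y)^{p_i^{g_i}}=1+y^{p_i^{g_i}}$. Therefore
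\[
F_i^{[a_i]}(y)=\sum_{k\geq j}G_{i,k}^{[a_i']}(y)\,y^{kp_i^{g_i}}.
\]
By \eqref{inner}, the term with $k=j$ has order less than $(j+1)p_i^{g_i}$. All other terms have order at least $(j+1)p_i^{g_i}$. So $\ord_yF_i^{[a_i]}<(j+1)p_i^{e_i}$ for almost all $i$, which contradicts~\eqref{bad}.
\end{proof}

\subsection{An application to points of prime power order}
Let $H$ be a subtorus of dimension $d$. An isomorphism $\Gm^d\to H$ expresses each $1+x_s$ as a monomial in $1+u_1,\ldots,1+u_d$. Substituting, we get a power series $F|_H$ in $u_1,\ldots,u_d$ with the same ring of coefficients as $F$. We say that $F$ vanishes identically along $H$ if $F|_H=0$.

\begin{proof}[Proof of Theorem~\ref{horizontal}]
We use induction on $n$. If $n=0$, then $F$ is a non-zero constant, and it is a unit at all places above large primes. Let $n\geq1$. Expand $F$ in an integral basis of $\OO_K$, and let $M\subset\Lambda[[x]]$ be generated by the components. Take $B$ as in Proposition~\ref{multiplicity}. That proposition remains true when $B$ is increased. So we may assume that every prime $p>B$ is unramified in $K$, and that one fixed coefficient of $F$ is a unit at all places above such primes.

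Let $p>B$, embed $K$ in $\CC_p$, and let $E$ be the closure of $K$. The reduction of $F$ is a non-zero element of $M_p$. Let $\eta\in\mu_{p^\infty}^n$.

Suppose first that $\eta^\ell\neq1$ whenever $0<\|\ell\|\leq B$. Write $\eta=\omega^a$, where $\omega$ has order $p^r$ with $r\geq1$, and $a\in\Z^n$. Then $v_p(\langle\ell,a\rangle)\leq r-1$ for these $\ell$. By Proposition~\ref{multiplicity}, the reduction of $F^{[a]}\in\OO_E[[y]]$ has order
\[
w<Bp^{r-1}\leq(p-1)p^{r-1}.
\]
Evaluate $F^{[a]}$ at $y=\omega-1$, which has valuation $1/((p-1)p^{r-1})$. The term of degree $w$ has valuation $w/((p-1)p^{r-1})<1$, and the later terms have larger valuation. The earlier terms have valuation at least $1$, because $E$ is unramified. Hence
\[
v_p(F(\eta-1))=\frac{w}{(p-1)p^{r-1}}<\frac B{p-1}.
\]

Suppose now that $\eta^\ell=1$ for some $\ell$ with $0<\|\ell\|\leq B$. Since $p>B$, we may take $\ell$ primitive. Then $\eta$ lies on the subtorus $H_\ell=\{q^\ell=1\}$, which belongs to a finite list independent of $p$. If $F|_{H_\ell}=0$, we put $H_\ell$ in the exceptional set. Otherwise we apply the induction hypothesis to $F|_{H_\ell}$ and add the subtori that it provides. It remains to replace $B$ by the largest of the finitely many constants obtained.
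\end{proof}

\begin{Rem}\label{small}
The small primes must be excluded from Theorem~\ref{horizontal}. Let $c\in\Z_p\setminus\Q$, let $\Phi_p$ be the cyclotomic polynomial, and put $G=\Phi_p((1+x_1)^c(1+x_2))$. The constant term of $G$ is $p$. So one can choose the coefficients of a series $U\in\Z_p[[x_1,x_2]]$ with $U(0)=1$, degree by degree, in such a way that all non-constant coefficients of $F=UG$ lie in $\{0,\ldots,p-1\}$. Then $F\in\Z[[x_1,x_2]]$ is not zero. It vanishes on a translate of the flat in Example~\ref{irrational}, which is Zariski dense.
\end{Rem}

\section{Zero sets and sets of uniqueness}

We now prove Theorems~\ref{main} and~\ref{uniqueness}. The first step is to show that the phenomenon of Remark~\ref{small} does not occur in a Habiro ring.

\begin{Prop}\label{onestar}
Let $R$ be the ring of integers of a number field, and let $f\in\Hab_n(R)$ be non-zero. Then $Z(f)\cap\St(1)$ is contained in a finite union of proper torsion cosets.
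\end{Prop}

\begin{proof}
For $n=0$ the set is empty, so let $n\geq1$. By Lemma~\ref{taylor}, the series $f_1$ is not zero, and $f(\eta)=f_1(\eta-1)$ in $\CC_p$ for $\eta\in\mu_{p^\infty}^n$. Theorem~\ref{horizontal} covers the zeros of $p$-power order, for all but finitely many $p$, by finitely many proper subtori.

Let $p$ be one of the remaining primes. By Theorem~\ref{monsky}, it is enough to show that a flat $\eta\cdot(D\otimes\mu_{p^\infty})$ contained in $Z(f)$ lies in a proper torsion coset. We use the Taylor series $f_\eta$. It is not zero, and its coefficients lie in the ring of integers of a number field. In particular, it is a finite $\CC_p$-linear combination of elements of $\Z[[x]]$.

Let $a\in D$. The series $f_\eta^{[a]}(y)$ has integral coefficients in a finite extension of $\Q_p$. Its value at $\omega-1$ is $f(\eta\omega^a)=0$ for every $\omega\in\mu_{p^\infty}$. By the Weierstrass preparation theorem, $f_\eta^{[a]}=0$. Proposition~\ref{line} now gives a non-zero $\ell\in\Z^n$ with $\langle\ell,a\rangle=0$.

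Thus $D$ is covered by the kernels of countably many linear forms $\langle\ell,-\rangle$. The kernel of a non-zero linear form on $D$ has Haar measure zero. So some non-zero $\ell\in\Z^n$ is orthogonal to all of $D$, and we may take it primitive. The flat then lies in the proper torsion coset $\{q^\ell=\eta^\ell\}$.
\end{proof}

\begin{Prop}\label{necessary}
For every $f\in\Hab_n(R)$, the set $Z(f)$ is special.
\end{Prop}

\begin{proof}
Fix $\xi\in\mu^n$. We claim that, for every torsion coset $C$, the set $Z(f)\cap C\cap\St(\xi)$ is covered by finitely many torsion cosets contained in $Z(f)$. We argue by induction on $\dim C$. We may assume that $C$ meets $\St(\xi)$ and that $C\not\subset Z(f)$. Choose $\zeta\in C$ as in Lemma~\ref{star}(ii). Enlarge $R$, and parametrize $C$ by a map $\psi$ with $\psi(1)=\zeta$, as in Remark~\ref{restrict}. Then $\psi^*f\neq0$. By Proposition~\ref{onestar}, our set is covered by finitely many torsion cosets of dimension less than $\dim C$. The induction hypothesis for these cosets proves the claim.

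Taking $C=\mu^n$, we obtain torsion cosets $C_1,\ldots,C_t\subset Z(f)$ that cover $Z(f)\cap\St(\xi)$. Let $C$ be maximal among the torsion cosets contained in $Z(f)$, and suppose that it meets $\St(\xi)$. By Lemma~\ref{star}(i), it lies in one of the $C_j$, so it is equal to that $C_j$. Hence the maximal torsion cosets in $Z(f)$ form a locally finite family. Their union is $Z(f)$, since every point is a torsion coset.
\end{proof}

For the converse, put $P=\Z[q_1^{\pm1},\ldots,q_n^{\pm1}]$. For a torsion coset $C$, let $\mathfrak p_C\subset P$ be the ideal of elements that vanish on $C$. The common zeros of $\mathfrak p_C$ in $\mu^n$ are the points of the Galois conjugates of $C$.

\begin{Lemma}\label{comaximal}
If $C$ meets none of the stars $\St(\xi)$ with $\xi^m=1$, then $\mathfrak p_C+J_m=P$.
\end{Lemma}

\begin{proof}
The ideal $J_m$ defines the $m$-torsion subgroup scheme of $\Gm^n$, so it is preserved by monomial changes of coordinates. We may therefore assume that $C=\{\zeta\}\times\Gm^d$. Then $P/\mathfrak p_C=\Z[\zeta][u_1^{\pm1},\ldots,u_d^{\pm1}]$.

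Suppose that $\mathfrak p_C+J_m\neq P$. Then for some prime $p$ there is a ring map $z\colon P/\mathfrak p_C\to\Fbar_p$ that kills $J_m$. Extend its restriction to $\Z[\zeta]$ to a ring map $\rho$ from the ring of all algebraic integers to $\Fbar_p$. The induced map $\mu\to\Fbar_p^\times$ is surjective with kernel $\mu_{p^\infty}$. So there is a point $c\in C$ with $\rho(c_s)=z(q_s)$ for all $s$, and $c^m$ has $p$-power order. Let $\xi$ be the prime-to-$p$ part of $c$. Then $\xi^m=1$ and $c\in\St(\xi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $f\in\Hab_n$. The set $Z(f)$ is special by Proposition~\ref{necessary}. It is Galois-stable because $f(\sigma\xi)=\sigma f(\xi)$.

Conversely, let $Z$ be Galois-stable and equal to the union of a locally finite family $C_1,C_2,\ldots$ of torsion cosets. The family may be finite. By Lemma~\ref{comaximal}, for each $k$ we have $\mathfrak p_{C_j}+\mathfrak a_k=P$ for all but finitely many $j$. Recall that $\mathfrak a_0=P$. So we can choose integers $k_j\geq0$, tending to infinity if the family is infinite, and elements
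\[
g_j\in\mathfrak p_{C_j},\qquad g_j\equiv1\pmod{\mathfrak a_{k_j}}.
\]
Let $g\mapsto g^*$ be the involution of $P$ that inverts every $q_s$. It preserves each $\mathfrak a_k$, and $g^*(\xi)$ is the complex conjugate of $g(\xi)$ for $\xi\in\mu^n$. Choose finitely many generators $b_{j,s}$ of $\mathfrak p_{C_j}$, and put
\[
h_j=g_jg_j^*+(1-g_j)(1-g_j^*)\sum_sb_{j,s}b_{j,s}^*.
\]
Then $h_j\equiv1\pmod{\mathfrak a_{k_j}}$. At a point $\xi\in\mu^n$, all summands are non-negative real numbers. So $h_j(\xi)=0$ if and only if $g_j$ and all $b_{j,s}$ vanish at $\xi$. This means that $\xi$ lies on a Galois conjugate of $C_j$.

The product $f=\prod_jh_j$ converges in $\Hab_n$. At each point of $\mu^n$, all but finitely many of its factors take the value $1$. Hence $Z(f)=\bigcup_jZ(h_j)=Z$.
\end{proof}

It remains to describe the special set generated by an arbitrary set of points.

\begin{Lemma}\label{closure}
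For every $S\subset\mu^n$, the set $S^{(n)}$ is the smallest special set containing $S$.
\end{Lemma}

\begin{proof}
The operation $S\mapsto S'$ preserves inclusions, and $S\subset S'$. If $Z$ is special, then $Z\cap\St(\xi)$ is covered by finitely many torsion cosets contained in $Z$, so $Z'=Z$. Thus every special set that contains $S$ contains $S^{(n)}$. It is therefore enough to find a special set $Z$ with $S\subset Z\subset S^{(n)}$.

We define families $\mathcal C_k$ of $k$-dimensional torsion cosets by induction, and write $Z_k$ for the union of all members of $\mathcal C_0,\ldots,\mathcal C_k$. Let $\mathcal C_0$ consist of the points of $S$. For $k\geq1$, let $\mathcal C_k$ consist of the $k$-dimensional torsion cosets $C$ such that $C\cap Z_{k-1}\cap\St(\xi)$ is dense in $C$ for some $\xi$. By induction, $Z_k\subset S^{(k)}$. Put $Z=Z_n$ and $\mathcal C=\bigcup_k\mathcal C_k$.

Fix $\xi$, and let $Y$ be the Zariski closure of $Z\cap\St(\xi)$. By Lemma~\ref{star}(i), every member of $\mathcal C$ that meets $\St(\xi)$ lies in $Y$. Let $C$ be an irreducible component of $Y$, of dimension $k$. It is a torsion coset by Theorem~\ref{laurent}. The points of $Z\cap\St(\xi)$ that lie on $C$ and on no other component are dense in $C$. Each of them lies on a member of $\mathcal C$, and this member must be contained in $C$. If one of these members equals $C$, then $C\in\mathcal C$. Otherwise all these points lie in $Z_{k-1}$, and again $C\in\mathcal C$.

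So the components of $Y$ belong to $\mathcal C$. A maximal member of $\mathcal C$ that meets $\St(\xi)$ is therefore one of these finitely many components. Hence $Z$ is special.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
Suppose that $S^{(n)}=\mu^n$ and $S\subset Z(f)$. By Theorem~\ref{main} and Lemma~\ref{closure}, we have $Z(f)=\mu^n$. Since $\St(1)$ is Zariski dense, Proposition~\ref{onestar} gives $f=0$.

Suppose that $S^{(n)}\neq\mu^n$. By Lemma~\ref{closure} and Remark~\ref{galois}, the set $S$ lies in a Galois-stable, locally finite union $Z$ of proper torsion cosets. Such a union cannot contain $\St(1)$. By Theorem~\ref{main}, we have $Z=Z(f)$ for some $f\neq0$. So $S$ is not a set of uniqueness.

Finally, let $S\subset\St(1)$. If $S$ is Zariski dense, then $S'=\mu^n$. If it is not, then every $S^{(k)}$ lies in the closure of $S$, which is a proper subset of $\mu^n$.
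\end{proof}

We end with two sets of uniqueness for $\Hab_2$ that contain no product of two infinite sets. Manin's theorem does not apply to them.

\begin{Ex}
Take any infinite set of primes $p\equiv1\pmod4$. For each of them, choose a root of unity $\omega_p$ of order $p$ and an integer $c_p$ with $c_p^2\equiv-1\pmod p$. A proper torsion coset satisfies an equation $q_1^uq_2^v=1$ with $(u,v)\neq(0,0)$. The point $(\omega_p,\omega_p^{c_p})$ satisfies this equation only if $p$ divides $u^2+v^2$. So these points are Zariski dense, and they form a set of uniqueness.
\end{Ex}

\begin{Ex}\label{twosteps}
Let $S$ consist of the pairs $(\alpha,\beta)$ such that $\alpha$ has prime order $p\geq5$ and $\beta$ has order $6^pl$ for some prime $l\geq5$. If $(\alpha,\beta)\in\St(\xi)$, then $\beta$ and $\xi_2$ have the same $2$-part or the same $3$-part, which bounds $p$. So $S\cap\St(\xi)$ lies in finitely many cosets $\{\alpha\}\times\mu$ and is never Zariski dense.

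On the other hand, if $\alpha$ has order $p\geq5$ and $\beta_0$ has order $6^p$, then the star of $(\alpha,\beta_0)$ contains infinitely many points of $S\cap(\{\alpha\}\times\mu)$. Hence $S'$ is the union of the cosets $\{\alpha\}\times\mu$ with $\alpha$ of prime order at least $5$. All of them meet $\St(1)$, so $S^{(2)}=\mu^2$ by Lemma~\ref{star}(i). Thus $S$ is a set of uniqueness, although $S'\neq\mu^2$.
\end{Ex}

\appendix

\section{Proof of Theorem~\ref{monsky}}\label{appendix}

The result of this appendix is not new (see \cite{Mon} and \cite{Ser}). We include a proof so that the statement is available with the coefficients and in the form used above.

\begin{proof}
Call $\{\eta:\eta^\ell=\varepsilon\}$ a \emph{hyperflat} if $\ell\in\Z_p^n$ is primitive and $\varepsilon\in\mu_{p^\infty}$. The group $\mathrm{GL}_n(\Z_p)$ acts compatibly on $\mu_{p^\infty}^n$ and on $\OO_E[[x]]$ by monomial substitutions. In suitable coordinates, a hyperflat is $\{\eta_n=\varepsilon\}$. On it, $F$ is given by the series $F(x_1,\ldots,x_{n-1},\varepsilon-1)$ over $E(\varepsilon)$. The theorem is trivial if $n=0$ or $F=0$. So, by induction on $n$, it suffices to show that the zero set $S$ of a non-zero $F$ is covered by finitely many hyperflats.

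Suppose that it is not. Choose an ultrafilter on $S$ that contains the complement of every hyperflat, and take all limits along it. Write $o(\cdot)$ for the order of a torsion point. Then $o(\eta^\ell)\to\infty$ for every primitive $\ell$.

Write $\eta=\omega^a$, where $o(\omega)=o(\eta)$ and $a\in\Z_p^n$ is primitive. By compactness, $a$ converges to a primitive vector. After a change of coordinates, this limit is $(1,0,\ldots,0)$. Then $o(\eta_j)/o(\eta_1)\to0$ for $j\geq2$. Repeating the argument with $(\eta_2,\ldots,\eta_n)$, we arrange that $o(\eta_{j+1})/o(\eta_j)\to0$ for all $j<n$. The positive numbers $t_j=v_p(\eta_j-1)$ then satisfy $t_j/t_{j+1}\to0$ and $t_n\to0$.

Let $\pi$ be a uniformizer of $E$. We may assume that the reduction $\bar F$ is not zero. Among the exponents that occur in $\bar F$, choose $\alpha$ with $(\alpha_n,\ldots,\alpha_1)$ least in the lexicographic order. There is $\eta\in S$ such that
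\[
\langle\alpha,t\rangle<v_p(\pi),\qquad\sum_{i<j}\alpha_it_i<t_j\quad(1\leq j\leq n).
\]
Let $\beta\neq\alpha$ occur in $\bar F$, and let $j$ be the largest index with $\beta_j\neq\alpha_j$. Then $\beta_j>\alpha_j$, so
\[
\langle\beta,t\rangle-\langle\alpha,t\rangle\geq t_j-\sum_{i<j}\alpha_it_i>0.
\]
The terms of $F(\eta-1)$ whose exponents do not occur in $\bar F$ have valuation at least $v_p(\pi)$. Hence the term with exponent $\alpha$ has strictly smaller valuation than all the others. So $F(\eta-1)\neq0$, which contradicts $\eta\in S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bost}
Jean-Beno\^it Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 161--221.

\bibitem{Hab1}
Kazuo Habiro, \emph{Cyclotomic completions of polynomial rings}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1127--1146.

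\bibitem{Hab2}
Kazuo Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. \textbf{171} (2008), 1--81. Numbering as in arXiv:math/0605314.

\bibitem{Kap}
Irving Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. \textbf{1} (1950), 356--357.

\bibitem{Lau}
Michel Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{Man}
Yuri I. Manin, \emph{Cyclotomy and analytic geometry over $\mathbb F_1$}, Quanta of Maths, Clay Math. Proc., vol.~11, Amer. Math. Soc., 2010, pp.~385--408. Numbering as in arXiv:0809.1564.

\bibitem{Mon}
Paul Monsky, \emph{On $p$-adic power series}, Math. Ann. \textbf{255} (1981), 217--227.

\bibitem{Ser}
Vlad Serban, \emph{An infinitesimal $p$-adic multiplicative Manin--Mumford conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 393--408.

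\end{thebibliography}

\end{document}
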